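# Equations in hyperbolic and relatively hyperbolic groups in nondeterministic space O(n log n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciobanu and Elder proved that solution sets of equations in a hyperbolic group are EDT0L languages, constructible in NSPACE(n² log n) for torsion-free groups and in NSPACE(n⁴ log n) in general. We lower both bounds to NSPACE(n log n), the best bound known for free groups. We prove the same bound for twisted word equations, and for all groups that are hyperbolic relative to virtually abelian subgroups, with or without torsion.

## 1. Results

Fix a group $G$ with a finite symmetric generating set $S$, and let $\pi$ denote evaluation of words in $G$. An *existential formula* $\Phi(X_1,\dots,X_r)$ consists of existential quantifiers followed by a Boolean combination of equations and constraints $X\in R$. Constants are written as words over $S$, and the sets $R$ come from a fixed finite list. The size $n$ of $\Phi$ is its number of symbols, a variable counting as one symbol. Adding a dummy variable if necessary, we assume $r\ge1$. For $T\subseteq S^*$ put

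$$\mathrm{Sol}_T(\Phi)=\{w_1\#\cdots\#w_r : w_i\in T,\ G\models\Phi(\pi(w_1),\dots,\pi(w_r))\}.$$

A word is a *$\lambda$-quasigeodesic* if each factor $u$ satisfies $|u|\le\lambda\|\pi(u)\|+\lambda$, where $\|\cdot\|$ is word length in $G$. A language is *quasigeodesic* if one $\lambda$ works for all its words.

### Previous results

Equations in hyperbolic groups are decidable by Rips–Sela [RS] and Dahmani–Guirardel [DG]. The best previous bounds we know for constructing an EDT0L description of the solutions are as follows. All rest on Jeż's recompression method [Je].

| Setting | Nondeterministic space | Source |
|---|---|---|
| Free groups, free monoids with involution | $n\log n$ | Ciobanu–Diekert–Elder [CDE] |
| Virtually free groups, twisted word equations | $n^2\log n$ | Diekert–Elder [DE] |
| Torsion-free hyperbolic groups | $n^2\log n$ | Ciobanu–Elder [CE] |
| All hyperbolic groups | $n^4\log n$ | Ciobanu–Elder [CE] |

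For *torsion-free* groups hyperbolic relative to virtually abelian subgroups, Dahmani [Da] proved that the existential theory is decidable. Compression of solutions in the toral case is studied in [DKM]. An elementary algorithm for *quadratic* twisted equations is given in [DFNT].

### New results

**Theorem A.** Let $G$ be any hyperbolic group. Allow constraints $\pi(L)$, with $L$ in a fixed finite list of regular quasigeodesic languages. Let $T\subseteq S^*$ be regular and quasigeodesic, and let $\Phi$ be an existential formula of size $n$.

1. If $\pi$ is injective on $T$, for example if $T$ is the shortlex language, then an EDT0L system for $\mathrm{Sol}_T(\Phi)$ can be constructed in NSPACE$(n\log n)$.
2. In general, an ET0L system can be constructed in the same space.
3. Whether the solution set is empty, finite or infinite is decidable in the same space.

The systems with constant size constraints treated in [CE] are a special case.

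**Theorem B.** Fix a finite alphabet with involution, a finite group of permutations commuting with the involution, and a finite list of regular constraints. The solution language of a system of twisted word equations of size $n$ is EDT0L, constructible in NSPACE$(n\log n)$.

**Theorem C.** Let $G=\langle S\rangle$ be hyperbolic relative to finitely many finitely generated virtually abelian subgroups. There is a regular language $T\subseteq S^*$, mapping bijectively onto $G$, for which conclusions 1 and 3 of Theorem A hold. Constraints $\pi(L)$ are allowed, with $L$ in any fixed finite list of regular subsets of $T$.

To our knowledge, the EDT0L property in Theorem C is new even without torsion, and with torsion even decidability is new.

### Method

The bound $n^4\log n$ comes from two quadratic losses, and we remove both. Section 3 reduces twisted word equations to ordinary ones of linear size. Section 4 constructs canonical representatives for which $q$ triangles have *total* defect $O(q)$, whereas [RS] gives defect $O(q)$ for each triangle.

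Cylinders and slices come from [RS], and the use of a graph of bounded subsets to handle torsion comes from [DG]. Exponential convergence appears in Mineyev's bicombing [Mi], which Lazarovich [La] used in place of stable cylinders. Petyt, Spriano and Zalloum [PSZ] constructed globally stable cylinders for residually finite hyperbolic groups. Our averaging argument does not need residual finiteness.

## 2. Language-theoretic tools

An *ET0L system* has a finite alphabet $C$, a terminal subalphabet, a seed letter, and a finite automaton whose edges are labelled by tables. A table gives each letter a finite nonempty set of replacement words. The system generates the terminal words obtained from the seed by applying the tables along a successful path, rewriting all letters simultaneously. It is *EDT0L* if every table is an endomorphism.

A family of languages, indexed by inputs of size $n$, is *efficiently* E(D)T0L if $|C|=O(n)$ and the system is printed by a nondeterministic machine with $O(n\log n)$ work space whose accepting runs all give the same output. This output has length $2^{O(n\log n)}$, and any symbol of it can be recomputed on demand. It can therefore be passed to another algorithm with the same space bound.

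A union of such languages indexed by strings of $O(n\log n)$ bits is again efficient. Run through the indices, reuse the alphabet, prefix state names by the index, and add a new initial state and seed. To *guess* data will mean to take such a union.

An involution $a\mapsto\bar a$ on an alphabet may have fixed points. It extends to words by $\overline{uv}=\bar v\,\bar u$. Word equations may use both $X$ and $\bar X$.

**Theorem 2.1** ([CDE, Theorem 2]; see also [DJKT]). Fix a finite monoid $M$. The input is a finite alphabet $A$ with involution, a system of word equations over $A$ with regular constraints recognised by a given homomorphism $A^*\to M$, and a list of variables $X_1,\dots,X_r$. Its size is $|A|$ plus the length of the system. Then the language of all $\sigma(X_1)\#\cdots\#\sigma(X_r)$, where $\sigma$ is a solution, is efficiently EDT0L.

The bound $|C|=O(n)$ is part of the construction in [CDE]. This theorem is the only result on solving word equations that we use.

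**Lemma 2.2.** Let $L$ be efficiently EDT0L.

(a) Let $\tau$ be a fixed finite-state transducer such that $\tau(w)$ is finite for all $w$. Then $\tau(L)$ is efficiently ET0L, and it has an efficiently EDT0L subset meeting every nonempty $\tau(w)$ with $w\in L$. In particular, $\tau(L)$ is efficiently EDT0L if $\tau$ is a partial function.

(b) Whether $L$ is empty, finite or infinite is decidable in NSPACE$(n\log n)$.

*Proof.* We may assume that replacement words have length at most 2. To simulate an endomorphism $h$, rename every $c$ as $c'$, apply $c'\mapsto ac'$ for the successive letters $a$ of each $h(c)$, and then erase the primed letters. We may also record in the state the set of letters currently present. Thus we may assume that every successful path yields a terminal word.

(a) We use the standard triple construction. Assume $\tau$ is trim, with one initial state $i$ and one final state $f$. The set $\mathrm{Out}(p,u,q)$ of outputs of paths from $p$ to $q$ reading $u$ is finite.

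The new letters are triples $(p,c,q)$, output letters, and a failure letter. Only triples are rewritten. If $c_0$ was the seed, the new seed is $(i,c_0,f)$.

- A rule $c\to c'c''$ gives the rules $(p,c,q)\to(p,c',s)(s,c'',q)$ for all states $s$.
- A rule $c\to c'$ gives $(p,c,q)\to(p,c',q)$.
- An erasing rule $c\to1$ gives $(p,c,q)\to o$ for all $o\in\mathrm{Out}(p,1,q)$.

A final table replaces $(p,a,q)$ by the words of $\mathrm{Out}(p,a,q)$. Triples with no rule go to the failure letter. This system generates $\tau(L)$.

Now replace each table by the $2^{O(n)}$ endomorphisms obtained by selecting one rule per letter. Fix a derivation of a word $w$ with $\tau(w)\ne\emptyset$. Call $(p,c,q)$ viable at a given stage if the word eventually derived from $c$ can be read from $p$ to $q$. The seed is viable, and every viable triple has a rule producing only viable triples and output letters. Selecting these rules generates an element of $\tau(w)$.

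(b) Annotate each state also with the set of letters that will derive nonempty words. This set is determined by the next table and the next annotation, and is all of $C$ at the end. Along a derivation, the number of occurrences of such letters never decreases and at most doubles in a step. It increases exactly when a letter that is present has two such letters in its image.

So $L$ is infinite exactly when a successful path in the annotated automaton contains a cycle with an increasing step. This and nonemptiness are reachability questions in a graph of size $2^{O(n\log n)}$. Their complements are covered by the Immerman–Szelepcsényi theorem. ∎

## 3. Removing twists

Let a finite group $H$ act on a finite alphabet $A$, commuting with the involution, and let it act letterwise on words. A *twisted system* consists of equations between products of letters and terms $h(X)$, $h(\bar X)$ with $h\in H$, together with regular constraints.

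A relation between words of equal length is *synchronous* if it is regular over the product alphabet.

**Lemma 3.1.** Give $B=A\times A$ the involution that swaps coordinates. There is a length-preserving map $F:A^*\to B^*$ with synchronous graph such that:

1. $F(w)=F(w')$ if and only if $w'\in Hw$;
2. $F(\bar w)=\overline{F(w)}$;
3. $F(uv)$ and $F(u)F(v)$ differ in at most $2\log_2|H|$ positions.

*Proof.* Order $A$ linearly, and compare words of equal length lexicographically *from the right*. Let $\mathrm{Min}(u)$ be the set of $h\in H$ for which $hu$ is least in $Hu$. It is a left coset of $\mathrm{Stab}(u)$, and

$$\mathrm{Min}(uv)\subseteq\mathrm{Min}(v),\qquad \mathrm{Min}(gu)=\mathrm{Min}(u)g^{-1}.$$

Define $f:A^*\to A^*$ by $f(1)=1$ and

$$f(ua)=f(u)\cdot\min\{ha:h\in\mathrm{Min}(u)\}.$$

Then $f(gw)=f(w)$ for all $g\in H$. Conversely, suppose $f(ua)=f(u'a')$. By induction we may translate $u'a'$ so that $u'=u$. Then $ha=h'a'$ for some $h,h'\in\mathrm{Min}(u)$. Since $hu=h'u$, we get $h(ua)=h'(ua')$. So $f$ is a complete invariant of orbits.

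Next compare $f(uv)$ with $f(u)f(v)$. They agree on the first $|u|$ positions. Let $v'a$ be a prefix of $v$. If $\mathrm{Stab}(v')$ fixes $a$, then $ha$ is the same for all $h\in\mathrm{Min}(v')$. Since $\mathrm{Min}(uv')\subseteq\mathrm{Min}(v')$, the two words agree at this position. Otherwise $\mathrm{Stab}(v'a)$ is a proper subgroup of $\mathrm{Stab}(v')$. This happens at most $\log_2|H|$ times.

A letter-to-letter transducer computes $f$. Its state after reading $u$ is the preorder on $H$ given by comparing the words $hu$.

Let the $i$-th letter of $F(w)$ be the pair formed by the $i$-th letter of $f(w)$ and the $i$-th letter from the right of $f(\bar w)$. All the assertions follow. ∎

For $\eta\in H$ put $U_\eta=\{w:\eta\in\mathrm{Min}(w)\}$. These regular languages cover $A^*$, and each meets every orbit exactly once. So $F$ restricts to a bijection $U_\eta\to F(A^*)$. Its inverse, denoted $\mathrm{dec}_\eta$, has synchronous graph.

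**Proposition 3.2.** From a twisted system $\Psi$ of size $n$, after guessing $O(n)$ bits, one can construct an untwisted system over $B$ of size $O(n)$, with constraints from a fixed finite list. It has a variable $\hat X$ and a guessed element $\eta(X)\in H$ for each variable $X$ of $\Psi$. Over all guesses, the assignments $X=\mathrm{dec}_{\eta(X)}(\hat X)$ arising from its solutions are exactly the solutions of $\Psi$.

*Proof.* Replace constants by constrained variables. With $O(n)$ further variables, bring every equation to one of the forms $Y=h(X)$, $Y=\bar X$, $Z=XY$. For each variable $X$ guess $\eta(X)$ such that its value lies in $U_X:=U_{\eta(X)}$, and require $\hat X\in F(A^*)$. By Lemma 3.1, the following translations are exact.

- $X\in L$ becomes $\hat X\in F(U_X\cap L)$.
- $Y=h(X)$ becomes $\hat Y=\hat X$ and $\hat X\in F(U_X\cap h^{-1}U_Y)$.
- $Y=\bar X$ becomes $\hat Y=\overline{\hat X}$ and $\hat X\in F(U_X\cap\overline{U_Y})$.

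For $Z=XY$, take a separator $\diamond$ and consider all pairs

$$\bigl(F(u)\diamond F(v),\ z\diamond z'\bigr),$$

where $u\in U_X$, $v\in U_Y$, $uv\in U_Z$, $F(uv)=zz'$ and $|z|=|u|$. They form a synchronous relation, since an automaton can guess $u\diamond v$ on a third track. Fix an automaton for this relation.

The two words of a pair differ in boundedly many positions. Guess the differing letter pairs $(b_i,b_i')$ and how many of them precede the separator. Guess the states of an accepting run at its two ends, and just before and after each of these positions and the separator. Check the guessed transitions. With fresh variables, write

$$\hat X=W_0b_1W_1\cdots b_jW_j,\qquad \hat Y=W'_jb_{j+1}W'_{j+1}\cdots b_kW'_k,$$

$$\hat Z=W_0b'_1W_1\cdots b'_jW_j\,W'_jb'_{j+1}W'_{j+1}\cdots b'_kW'_k.$$

Constrain each fresh variable to the regular set of words $y$ for which $(y,y)$ leads between the corresponding guessed states. Over all guesses, these conditions say exactly that the automaton accepts. So each equation costs $O(1)$ symbols and $O(1)$ guessed bits. ∎

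*Proof of Theorem B.* Add the elements of $H$ to the alphabet as markers, and use output variables equal to $\eta(X_i)\hat X_i$. Apply Theorem 2.1. A fixed transducer reads each marker $\eta$ and applies $\mathrm{dec}_\eta$ to the word following it. Apply Lemma 2.2(a) and take the union over the guesses. ∎

## 4. Canonical sequences with linear total defect

Let $G$ act on a connected, locally finite, hyperbolic graph $\mathcal X$ whose vertex set contains $G$, acted on by left multiplication. In Section 5, $\mathcal X$ is the Cayley graph.

Write $(x|y)_v=\frac12(d(v,x)+d(v,y)-d(x,y))$. This is 1-Lipschitz in each argument, and $(x|y)_v+(v|y)_x=d(x,v)$. Fix an integer $\delta\ge1$ such that

$$(x|z)_v\ge\min\{(x|y)_v,(y|z)_v\}-\delta$$

for all vertices.

For $x,y\in G$ let $I(x,y)$ be the set of vertices $v$ with $(x|y)_v\le4\delta$. Call $|v|=d(x,v)$ the *height* of $v$. For $u,v\in I(x,y)$ we have $(u|y)_x\ge|u|-4\delta$ and likewise for $v$, hence $(u|v)_x\ge\min\{|u|,|v|\}-5\delta$. Therefore

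$$d(u,v)\le\bigl||u|-|v|\bigr|+10\delta,\qquad d(x,y)\le|v|+d(v,y)\le d(x,y)+8\delta.\tag{1}$$

In particular, there is a constant $\beta$ such that at most $\beta$ elements of $G\cap I(x,y)$ have any given height.

### Cylinders

We use Frink's chain construction, familiar from visual metrics. Put $\omega_v(x,y)=2^{-(x|y)_v/(2\delta)}$ and

$$D_v(x,y)=\inf\sum_{i=1}^m\omega_v(x_{i-1},x_i),$$

where the infimum is over all chains $x=x_0,\dots,x_m=y$ with $m\ge1$. The function $D_v$ is symmetric and satisfies the triangle inequality. Moreover,

$$\tfrac12\omega_v\le D_v\le\omega_v,\qquad |D_v(x,y)-D_v(x,z)|\le\omega_v(y,z).\tag{2}$$

Only the first inequality needs proof. We show by induction on $m$ that a chain with sum $s$ has $\omega_v(x,y)\le2s$. Split it into an initial chain with sum at most $s/2$, one link, and a final chain with sum at most $s/2$. The value of $\omega_v$ across each nonempty piece is at most $s$. Hyperbolicity gives $\omega_v(a,c)\le\sqrt2\max\{\omega_v(a,b),\omega_v(b,c)\}$, and two applications finish the induction.

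For a threshold $t\in[\frac14,\frac12]$ define

$$\mathrm{Cyl}(x,y)=\{v\in G:D_v(x,y)\ge t\}.$$

By (2), this set lies in $I(x,y)$ and contains every element of $G$ on a geodesic from $x$ to $y$.

### Slices

For $u,v\in\mathrm{Cyl}(x,y)$, let $\mathrm{sg}(u,v)$ be the sign of $|v|-|u|$ if $d(u,v)>18\delta$, and $0$ otherwise. Define the *score*

$$s(v)=\sum_{u\in\mathrm{Cyl}(x,y)}\bigl(1+\mathrm{sg}(u,v)\bigr).$$

Then

$$|w|-|v|>18\delta\ \Longrightarrow\ s(w)>s(v).\tag{3}$$

Indeed, $\mathrm{sg}(u,v)=1$ implies $\mathrm{sg}(u,w)=1$, and $\mathrm{sg}(u,w)=-1$ implies $\mathrm{sg}(u,v)=-1$. So $\mathrm{sg}(u,w)\ge\mathrm{sg}(u,v)$ for all $u$, and the inequality is strict for $u=v$.

The *slices* $V_1,\dots,V_k$ are the nonempty level sets of $s$, in increasing order. The *canonical sequence* is

$$\gamma(x,y)=(V_0,V_1,\dots,V_k,V_{k+1}),\qquad V_0=\{x\},\quad V_{k+1}=\{y\}.$$

We treat sequences as paths, with a *step* between consecutive terms.

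**Lemma 4.1.** For every $t$:

(a) $\gamma(gx,gy)=g\gamma(x,y)$, and $\gamma(y,x)$ is the reverse of $\gamma(x,y)$.

(b) If $v\in V_i$ and $w\in V_j$ with $1\le i\le j\le k$, then $|w|\ge|v|-18\delta$ and $j-i<\beta\,(d(v,w)+36\delta+1)$. Each slice, and each of $V_0\cup V_1$ and $V_k\cup V_{k+1}$, has diameter at most $28\delta$.

(c) Suppose $v\in V_i$, $w\in V_{i+1}$ and $d(v,w)>47\delta$. On any geodesic from $x$ to $y$, the vertices with heights strictly between $|v|+18\delta$ and $|w|-18\delta$ form a nonempty segment disjoint from $G$.

*Proof.* (a) Equivariance is clear. If $d(u,v)>18\delta$, then by (1) the heights of $u$ and $v$ differ by more than $8\delta$, so measuring from $y$ reverses their order. Exchanging $x$ and $y$ thus replaces $s$ by $2|\mathrm{Cyl}(x,y)|-s$.

(b) The first inequality follows from (3). It places all points of $V_i,\dots,V_j$ at heights in $[|v|-18\delta,|w|+18\delta]$, which gives the second. Since $x$ lies in the cylinder, it also places $V_1$ within $18\delta$ of $x$. The diameter bounds now follow from (1) and symmetry.

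(c) By (1) and (b), $|w|-|v|>37\delta$, so the interval contains an integer. By (1), all heights in it are less than $d(x,y)$. An element of $G$ on the segment would have score strictly between those of two consecutive slices, by (3). ∎

**Proposition 4.2.** There is a constant $c$ with the following property. For any $q$ triples $(x_1,x_2,x_3)$ in $G$, there is a single threshold $t$ for which every triple has decompositions

$$\gamma(x_i,x_{i+1})=L_i\,M_i\,\overline{L_{i+1}}\qquad(i\bmod 3).$$

Each $M_i$ has at least one step, and the total number of steps in all $3q$ middle parts is at most $cq$.

*Proof.* Choose $t$ uniformly at random in $[\frac14,\frac12]$. Consider a corner $x$ of a triple $(x,y,z)$, and put $m=(y|z)_x$. Since $(y|z)_v\ge m-|v|$, inequality (2) gives

$$\Pr\bigl[v\in\mathrm{Cyl}(x,y)\,\triangle\,\mathrm{Cyl}(x,z)\bigr]\le4\cdot2^{-(m-|v|)/(2\delta)}.$$

Let $b$ be the maximum of $0$ and the numbers $m-|v|$ for $v$ in this symmetric difference. There are at most $2\beta$ candidates $v$ at each height, so

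$$\mathbb E[b]\le8\beta\sum_{0\le\ell\le m}(m-\ell)\,2^{-(m-\ell)/(2\delta)}=O(1),$$

uniformly in the triple.

The two cylinders agree at heights less than $m-b$. If $|v|<m-b-18\delta$, then points of height at least $m-b$ contribute zero to the score of $v$. So $v$ has the same score in both cylinders.

Call a point $v$ of the cylinders *early* if $|v|<m-b-36\delta$. By (3), any point of either cylinder whose score is at most that of an early point has height less than $m-b-18\delta$. Hence $\gamma(x,y)$ and $\gamma(x,z)$ coincide up to and including the last slice containing an early point. Let $L$ be this common initial segment, or just $(\{x\})$ if there is no early point.

Doing this at each corner $x_i$ gives $m_i,b_i,L_i$. Points in slices of $L_i$ are at distance less than $m_i$ from $x_i$, and $m_i+m_{i+1}=d(x_i,x_{i+1})$. So $L_i$ and $\overline{L_{i+1}}$ occupy disjoint index ranges of $\gamma(x_i,x_{i+1})$, and this defines $M_i$.

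A slice strictly between them contains no point that is early for either corner. By (1), its points have heights in

$$[\,m_i-b_i-36\delta,\ m_i+b_{i+1}+44\delta\,].$$

Thus $M_i$ has at most $\beta(b_i+b_{i+1}+80\delta+1)+1$ steps. The expected total over all triples is $O(q)$, and some $t$ does at least as well as the expectation. ∎

The algorithms below never compute $t$ or $D_v$. They use only the existence of these decompositions.

## 5. Proof of Theorem A

Let $\mathcal X$ be the Cayley graph. By Lemma 4.1(b,c), every $V_i\cup V_{i+1}$ has diameter at most $47\delta$.

### 5.1 Canonical words

Define a bipartite graph $K$. Its black vertices are the nonempty subsets of $G$ of diameter at most $28\delta$. Its white vertices are separate copies of the nonempty subsets of diameter at most $47\delta$. Join a black $V$ to a white $W$ if $V\subseteq W$. A canonical sequence becomes a path in $K$ by passing from $V_i$ to $V_{i+1}$ through $V_i\cup V_{i+1}$.

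We label such paths by adapting the usual proof that a finite graph of finite groups has virtually free fundamental group. Let $N$ be a common multiple of the cardinalities of these subsets. For each vertex $V$ put

$$\Omega_V=V\times\{1,\dots,N/|V|\}.$$

The stabiliser of an edge $VW$ is finite and acts freely on $\Omega_V$ and $\Omega_W$. Both sets have $N$ elements, so there is a bijection between them that is equivariant under this stabiliser. Choose one for each orbit of edges and translate, obtaining a $G$-equivariant family $\vartheta_{VW}:\Omega_V\to\Omega_W$.

Let $\tilde K$ have as vertices the pairs $(V,\varphi)$, where $\varphi:\{1,\dots,N\}\to\Omega_V$ is a bijection. Join $(V,\varphi)$ to $(W,\vartheta_{VW}\varphi)$. Then $\tilde K\to K$ is a covering. The group $H=\mathrm{Sym}(N)$ acts simply transitively on its fibres, commuting with $G$. For a black vertex, let $p(V,\varphi)\in V$ be the first coordinate of $\varphi(1)$. The map $p$ is $G$-equivariant.

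Let $Q$ be the set of $G$-orbits of black vertices of $\tilde K$. Call an element of $Q$ *basic* if it lies over singletons. Let $E$ be the set of $G$-orbits of *passages*, meaning oriented black–white–black paths. Both sets are finite and carry $H$-actions. Reversal is an involution on $E$, and every letter of $E$ has a source and a target in $Q$.

For a passage from $u$ to $v$ with orbit $e$, and for a black vertex $u$ with orbit $a$, put

$$\pi(e)=p(u)^{-1}p(v),\qquad \kappa(h,a)=p(u)^{-1}p(hu).$$

These are well defined, and $\kappa(h,a)=1$ when $a$ is basic. If $w\in E^*$ is a path from $a$ to $a'$, then

$$\pi(\bar w)=\pi(w)^{-1},\qquad \pi(hw)=\kappa(h,a)^{-1}\,\pi(w)\,\kappa(h,a').\tag{4}$$

The lifts of a path between black vertices of $K$ spell a single $H$-orbit of words over $E$. This orbit is unchanged when the path is translated by $G$.

A *canonical word* for $g$ is a word spelled by a lift of $\gamma(1,g)$, for some $t$. It has basic endpoints and value $g$. By Lemma 4.1(b), canonical words are uniformly quasigeodesic.

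### 5.2 Normal forms

We recall the standard fellow-travelling argument (compare [HR]).

**Lemma 5.1.** Let two finite sequences in a metric space be uniformly quasigeodesic, with bounded steps. Suppose their Hausdorff distance and the distances between corresponding endpoints are bounded. Then they can be traversed monotonically while remaining a bounded distance apart. The bound depends only on the given bounds.

*Proof.* Match the $i$-th point of the first sequence to a nearby point of the second, with index $j_i$, matching endpoints to endpoints. The differences $j_{i+1}-j_i$ are bounded. Suppose $i'<i$ and $j_{i'}>j_i$. Then $j_{i''}$ is close to $j_{i'}$ for some $i''\ge i$. Hence $i''-i'$ is bounded, and so is $j_{i'}-j_i$. Replace $(j_i)$ by its running maximum. ∎

Consider the transducer whose states are the elements $z$ of a large ball in $G$, with $1$ initial and final. Reading $a$ changes $z$ to $\pi(a)^{-1}z$, and writing $b$ changes $z$ to $z\pi(b)$. It accepts only pairs of equal value. Given $\lambda$, the Morse lemma and Lemma 5.1 show that, for a large enough ball, it accepts all such pairs of $\lambda$-quasigeodesics.

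The shortlex language is regular [Ep]. Restricting inputs and outputs therefore gives the following.

- There is a transducer computing a value-preserving partial function $\nu$ from $E^*$ to shortlex words, defined on all canonical words.
- There is a transducer sending each shortlex word to the finitely many words of $T$ with the same value.
- The shortlex words of each constraint set, and hence of its complement, form a regular language.

### 5.3 The reduction

Push negations to the atoms and guess one branch of every disjunction. Replace $w\ne1$ by $wX=1$ and $X\ne1$, with $X$ fresh. Replace constants by constrained variables, and triangulate. We obtain $O(n)$ equations $X_1X_2X_3=1$, together with conditions that shortlex forms of variables lie in fixed regular languages.

We build a twisted system over $E$. Constrain each of these variables $X$ to be a nonempty path with basic endpoints, lying in the domain of $\nu$, such that $\nu(X)$ satisfies the conditions on $X$. These are regular constraints from a fixed finite list.

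For each equation $X_1X_2X_3=1$, guess elements $h_i\in H$ and nonempty paths $c_i\in E^*$, with sources $a_i$, such that

$$\prod_{i=1}^3\pi(c_i)\,\kappa(h_i,a_{i+1})^{-1}=1.\tag{5}$$

Bound the total length of all the $c_i$ by the $O(n)$ of Proposition 4.2. Dehn's algorithm checks (5) in linear space. With fresh variables $Y_1,Y_2,Y_3$, impose

$$X_i=Y_i\,c_i\,h_i(\overline{Y_{i+1}})\qquad(i\bmod3).\tag{6}$$

The resulting twisted system has size $O(n)$.

**Soundness.** In any solution, $Y_i$ is a possibly empty path from a basic vertex to $a_i$. By (4),

$$\pi(X_i)=\pi(Y_i)\,\pi(c_i)\,\kappa(h_i,a_{i+1})^{-1}\,\pi(Y_{i+1})^{-1}.$$

So (5) gives $\pi(X_1X_2X_3)=1$. The constraints hold because $\nu$ preserves values.

**Completeness.** Take a solution in $G$. Each equation $g_1g_2g_3=1$ gives a triple $(1,g_1,g_1g_2)$. Choose $t$ by Proposition 4.2, and assign to each variable a canonical word for its value, using this $t$.

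The decompositions of Proposition 4.2 give factorisations $X_i=Y_ic_iZ_i$. Both $\overline{Z_i}$ and $Y_{i+1}$ are spelled by lifts of $L_{i+1}$. Hence $Z_i=h_i(\overline{Y_{i+1}})$ for some $h_i$, which is (6). The soundness calculation now shows that (5) holds.

Apply Theorem B to each guessed system, with the free variables of $\Phi$ as output variables, and take the union. Apply $\nu$ to each coordinate using Lemma 2.2(a). This shows that the shortlex solution language is efficiently EDT0L. Lemma 2.2(b) gives assertion 3. Applying the transducer from shortlex words to $T$ gives assertions 1 and 2. ∎

**Remark.** For satisfiability, Sections 3–5 give a nondeterministic polynomial-time reduction to word equations with involution and fixed regular constraints. If that problem is in NP, then so is the existential theory of every hyperbolic group.

## 6. Proof of Theorem C

We repeat the argument, treating each peripheral element as one letter of an infinite alphabet.

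### 6.1 Word equations over definable alphabets

*Definable* means definable in Presburger arithmetic. Every definable subset of $\mathbb Z^k$ is a finite disjoint union of linear sets $c+\mathbb Nr_1+\dots+\mathbb Nr_e$ with linearly independent periods $r_i$ [GS, ES].

A *definable alphabet* is a definable subset of some $\mathbb Z^k$. Involutions and actions on it are required to be definable. It has a definable well-order, first by $\ell^1$-norm and then lexicographically.

Automata over it have finitely many states. The set of letters leading from one state to another, called a *guard*, must be definable. Transducers likewise have definable sets of labels $a/b$, $a/1$ and $1/b$. The usual subset and product constructions apply. So regular languages are closed under Boolean operations and under transducer images and preimages, and transducers compose.

Systems over such an alphabet have no constants. Besides regular constraints they may have *letter constraints* $R(Z_1,\dots,Z_k)$. These say that the $Z_i$ are single letters satisfying a definable relation $R$. All constraints come from a fixed finite list.

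Lemma 3.1 holds for definable alphabets with the same proof, because its transducer makes only finitely many definable comparisons. Proposition 3.2 holds with two changes. The letters $b_i,b_i'$ become variables, with the letter constraint that they lead between the guessed states. Existing letter constraints are pulled back by the maps $\mathrm{dec}_\eta$.

Given a partition of a definable alphabet $\Sigma$ into linear sets with independent periods, *spell* the letter with parameters $(k_1,\dots,k_e)$ in the $j$-th set as

$$u_j\,v_{j1}^{k_1}\cdots v_{je}^{k_e},$$

where the $u_j$ and $v_{ji}$ are formal symbols. This extends to a homomorphism $\mathrm{sp}$ from $\Sigma^*$ to words over a finite alphabet.

**Proposition 6.1.** Fix definable alphabets $A$ and $\Sigma$, and a transducer computing a partial function $\nu:A^*\to\Sigma^*$. For twisted systems over $A$, the language of all

$$\mathrm{sp}\,\nu(X_1)\#\cdots\#\mathrm{sp}\,\nu(X_r),$$

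taken over the solutions for which this word is defined, is efficiently EDT0L.

*Proof.* By Proposition 3.2 we may assume the system is untwisted. The function $\nu$ is then replaced by the finitely many functions $\nu\circ\mathrm{dec}_\eta$, selected by markers as before. In each transition set of their transducers, keep only the least output for each input. This changes neither the domains nor the functions.

*Step 1: types.* For $a\in A$, form a record containing:

- the letter $a$ and the truth value of $a=\bar a$;
- the truth values, at $a$ and at $\bar a$, of all guards of the constraints and all input guards of the transducers;
- the letter counts of the spellings of all transition outputs at $a$ and at $\bar a$, with zero for undefined outputs.

The set of records is definable, so it is a finite union of linear sets. On each of them the truth values are constant, and the letter counts are affine in the parameters, with nonnegative coefficients.

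This gives finitely many *types* $\theta$ and affine maps $\alpha_\theta:\mathbb N^e\to A$ whose images cover $A$. We pad with zero periods to get a common $e$. Put $\bar\theta=\theta$ if the letters of type $\theta$ are fixed by the involution. Otherwise add a type $\bar\theta$ with $\alpha_{\bar\theta}(k)=\overline{\alpha_\theta(k)}$.

A *block* is a word $\langle_\theta\,y\,\rangle_\theta$ with $y\in\{t_1,\dots,t_e\}^*$. Its value is

$$\alpha_\theta\bigl(\lfloor|y|_{t_1}/2\rfloor,\dots,\lfloor|y|_{t_e}/2\rfloor\bigr).$$

Let the involution fix each $t_i$ and exchange $\langle_\theta$ with $\rangle_{\bar\theta}$. Evaluation of blocks then respects the involution. We can also choose a block for each letter of $A$ compatibly with the involution, taking $y$ to be a palindrome when $a=\bar a$.

*Step 2: a finite system.* Guess a set $\mathcal Z$ of $O(n)$ formal letters, with an involution and compatible types $\theta(z)$. For each variable occurring in a letter constraint, guess a formal letter as its value. Let all variables range over products of blocks and formal letters. Keep the equations, and interpret the regular constraints using types. These constraints are recognised by a fixed finite monoid, so Theorem 2.1 applies.

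Call $k:\mathcal Z\to\mathbb N^e$ *admissible* if $k(\bar z)=k(z)$ and the letters $\alpha_{\theta(z)}(k(z))$ satisfy the letter constraints. A solution of the finite system together with an admissible $k$ evaluates to a solution over $A$.

Every solution over $A$ arises in this way. Take $\mathcal Z$ to be the values of the variables in letter constraints, closed under the involution. Replace all occurrences of these letters by formal letters, and all other letters by their chosen blocks.

*Step 3: generating the admissible maps.* Pull each letter constraint back to the parameters, and guess one of the linear sets composing it. Admissibility becomes a system $Mx=c$ of $O(n)$ equations in $O(n)$ nonnegative integer unknowns, which include the $k(z)_i$. The $\ell^1$-norms of the rows of $M$ and the entries of $c$ are bounded.

Append the following tables to the EDT0L system of Step 2. First replace every $z$ by $\langle_{\theta(z)}\,z'\,\rangle_{\theta(z)}$. Then, starting from $x=0$, increment one unknown at a time, storing only $Mx$ in the state. Incrementing $k(z)_i$ inserts $t_it_i$ before the primed copies of $z$ and $\bar z$. Incrementing any other unknown applies the identity. When $Mx=c$, allow the primed letters to be erased.

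Every solution $x$ is reached by a monotone lattice path within $\ell^\infty$-distance 1 of the segment $[0,x]$. Along that path the stored entries are bounded. So we may restrict to states of $O(n)$ bits. We obtain an efficiently EDT0L language of block words whose values are exactly the solutions.

*Step 4: output.* An ordinary transducer simulates the given transducers on blocks. On a block it chooses a transition allowed for that type. If the transition has an output letter, it writes the appropriate $u_j$ and the constant part of the letter counts, and then a fixed word for every second occurrence of each $t_i$.

Every output is the required spelling, except for the order of the symbols $v_{ji}$ following each $u_j$. By Lemma 2.2(a), we can efficiently generate at least one such output for each solution. It remains to sort these symbols.

*Step 5: sorting.* List the symbols $v_{ji}$ as $v_1,\dots,v_d$. Call a word *pure* if it uses only these symbols. Let $l_i(w)$ be the subword of $v_i$'s in the longest pure prefix of $w$.

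If $w$ is not pure, define $r_i(w)$ similarly from the longest pure suffix. Let $m(w)$ be the part between this prefix and suffix, with its maximal pure factors sorted. If $w$ is pure, let $m(w)$ and all $r_i(w)$ be empty. The sorted form of $w$ is $l_1\cdots l_d\,m\,r_1\cdots r_d$. For $w=w'w''$ the components are as follows.

| Case | $l_i$ | $m$ | $r_i$ |
|---|---|---|---|
| $w'$ pure | $l_i'l_i''$ | $m''$ | $r_i''$ |
| only $w''$ pure | $l_i'$ | $m'$ | $r_i'l_i''$ |
| neither pure | $l_i'$ | $m'\,(r_1'l_1'')\cdots(r_d'l_d'')\,m''$ | $r_i''$ |

Normalise the EDT0L system as in Lemma 2.2, and replace each letter by $2d+1$ letters standing for these components. Record in the state which letters will derive pure words, checking this against the next table and annotation, and against the terminal letters at the end. The displayed formulas then give deterministic tables generating the sorted language. The extra space is $O(n)$. ∎

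### 6.2 Relative normal forms

Enlarge $S$ so that it contains generators of each peripheral subgroup $P$. Fix a free abelian normal subgroup $P_0$ of finite index in each $P$. Writing elements as a coset representative times an element of $P_0$ makes $P$ a definable set with definable multiplication. Let

$$\Sigma=S\sqcup\bigsqcup_P(P\setminus\{1\}),$$

and let $\Gamma$ be the Cayley graph of $G$ over $\Sigma$.

An edge from $g$ labelled by a letter of $P\setminus\{1\}$ *lies in* the coset $gP$. Edges labelled by $S$ lie in no coset, and cosets of different peripheral subgroups count as different. A path is *tidy* if no two of its edges lie in the same coset. Geodesics are tidy. We use the following results of Osin [Os, Theorem 1.7, Lemma 3.1, Theorem 3.23].

- **(O1)** $\Gamma$ is hyperbolic.
- **(O2)** In tidy cycles of bounded length, all labels have bounded $S$-length.
- **(O3)** For all $\lambda,k$ there is $\epsilon=\epsilon(\lambda,k)\ge1$ with the following property. Take two tidy $\lambda$-quasigeodesics of $\Gamma$ whose corresponding endpoints are within $S$-distance $k$. Their vertex sets are within Hausdorff $S$-distance $\epsilon$. Every edge of either path with $S$-length greater than $\epsilon$ shares its coset with an edge of the other. Edges of the two paths that share a coset have corresponding endpoints within $S$-distance $\epsilon$.

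**Lemma 6.2.**

(a) For each $m$, the relation $\pi(a_1\cdots a_m)=1$ on $\Sigma^m$ is definable.

(b) For each $\lambda$ there is a transducer over $\Sigma$ that accepts only pairs of equal value, and accepts all such pairs of tidy $\lambda$-quasigeodesics.

(c) The language $\mathrm{SL}$ of shortlex-least words over $\Sigma$ is regular.

*Proof.* (a) We use induction on $m$. By (O2), finitely many words label tidy cycles of length $m$. Any other cycle is, up to rotation, $a\,u\,a'u'$, where $a,a'\in P$ and $u,u'$ have values $b,b'\in P$. Its relation is expressed by quantifying over $b,b'$ and requiring

$$\pi(u)b^{-1}=1,\qquad \pi(u')b'^{-1}=1,\qquad aba'b'=1.$$

The first two relations are shorter, and the third is a relation in $P$.

(b) Use the transducer of Section 5.2, also allowing simultaneous transitions $z\mapsto\pi(a)^{-1}z\pi(b)$. Its transitions are definable by (a).

Given two paths as in the statement, put $\epsilon=\epsilon(\lambda,0)$ and $\epsilon'=\epsilon(\lambda,\epsilon)$. Match each edge of the first path of $S$-length greater than $\epsilon'+2\epsilon$ with the edge of the second in the same coset. That partner has $S$-length greater than $\epsilon'$.

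This matching preserves order. Suppose $e_1$ precedes $e_2$ but their partners $f_1,f_2$ occur in the opposite order. Apply (O3) to the initial segments ending just before $e_1$ and $f_1$. Then $f_2$ shares its coset with an edge before $e_1$, as well as with $e_2$. This contradicts tidiness.

Unmatched edges in both paths have $S$-length at most $\epsilon'+4\epsilon$. So (O3) and Lemma 5.1, in the $S$-metric, apply to the segments between matched edges. Traverse these segments monotonically, and cross matched edges simultaneously.

(c) Factors of words in $\mathrm{SL}$ belong to $\mathrm{SL}$. Let $w\notin\mathrm{SL}$ have all its proper factors in $\mathrm{SL}$, and let $v$ be its normal form. Either $v$ is shorter than $w$, or it has the same length and a smaller first letter.

The word $w$ exceeds geodesic length by at most 2. If it is not tidy, then its first and last edges share a coset. Its longest proper prefix is then a geodesic with value in $P$, so $w$ consists of two letters of $P$.

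Otherwise $(w,v)$ is accepted by the transducer of (b). Along the run, the lengths of the two prefixes differ by a bounded amount, so their difference can be stored in the state. The first letters can also be compared. Either they occur in the same transition, or the earlier one occurs alone and so belongs to a finite set.

Projecting to the input, and adding the two-letter peripheral words, gives a regular language that is disjoint from $\mathrm{SL}$ and contains every such $w$. Hence $\mathrm{SL}$ is the set of words with no factor in this language. ∎

Partition $\Sigma$ into linear sets with independent periods, refining the guards of an automaton for $\mathrm{SL}$. Take each piece to be a single letter of $S$ or to lie in one coset of some $P_0$. Replace the symbols $u_j$ and $v_{ji}$ by words over the original generating set representing the base point and the periods. The image $T$ of $\mathrm{sp}(\mathrm{SL})$ is regular and maps bijectively onto $G$.

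A regular subset of $T$ pulls back to a regular subset of $\mathrm{SL}$. Indeed, whether a spelling leads between two states of a finite automaton is an ultimately periodic condition on its exponents.

### 6.3 Relative canonical words

Let $\mathcal X$ be the cusped graph of Groves and Manning. It is obtained from the Cayley graph over $S$ by attaching a horoball to each coset $gP$. The horoball has vertices $(u,k)$ with $u\in gP$ and $k\ge1$. Vertical edges join $(u,k-1)$ to $(u,k)$, where $(u,0)=u$. Horizontal edges join $(u,k)$ to $(u',k)$ when $u^{-1}u'$ is nontrivial and has length at most $2^k$ in $P$.

This graph is locally finite and hyperbolic [GM, Theorem 3.25], so Section 4 applies. Below, $d$ is its metric. Fix $x,y\in G$ and put $\rho(u)=(u|y)_x$. The function $\rho$ is 1-Lipschitz, and $|v|-4\delta\le\rho(v)\le|v|$ on $I(x,y)$.

**Lemma 6.3.** If $u,u'$ are adjacent in $\Gamma$, then no $v\in G\cap I(x,y)$ satisfies

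$$\rho(u)+20\delta<|v|<\rho(u')-20\delta.$$

*Proof.* Suppose $v$ does. Then the edge $uu'$ is peripheral, and both $d(u,v)$ and $d(u',v)$ exceed $16\delta$. Choose $k>8\delta+1$ so large that $\hat u=(u,k)$ and $\hat u'=(u',k)$ are adjacent. Both are at distance at least $k$ from $v$. Hence $(u|\hat u)_v$, $(\hat u|\hat u')_v$ and $(\hat u'|u')_v$ all exceed $8\delta$. Also $(u'|y)_v\ge\rho(u')-|v|>8\delta$.

Finally, $\rho(u)\ge\min\{(u|v)_x,\rho(v)\}-\delta$ forces $(u|v)_x\le\rho(u)+\delta$. So $(x|u)_v=|v|-(u|v)_x>8\delta$.

Four applications of hyperbolicity along $x,u,\hat u,\hat u',u',y$ give $(x|y)_v>4\delta$, a contradiction. ∎

Fix a large constant $\Delta\ge47\delta$. Call a step of a canonical sequence *long* if $V_i\cup V_{i+1}$ has diameter greater than $\Delta$.

**Lemma 6.4.** If $\Delta$ is large enough, then for every $t$:

(a) The two slices of a long step lie in the $56\delta$-neighbourhood of a unique peripheral coset.

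(b) Different long steps of one sequence have different cosets.

(c) For $v\in V_i$ and $w\in V_j$, we have $|j-i|=O(d_\Gamma(v,w)+1)$.

*Proof.* (a) Choose $v\in V_i$ and $w\in V_{i+1}$ with $d(v,w)>\Delta$. The segment of Lemma 4.1(c) lies in one horoball. By (1), its ends are within $28\delta+1$ of $v$ and $w$. A path from $G$ into that horoball passes through its coset. So $v$ and $w$ are within $28\delta$ of the coset, and both slices are within $56\delta$ of it.

Two such cosets would give a tidy cycle of bounded length, with one edge in each coset. By (O2), this would bound $d(v,w)$.

(b) Suppose the long steps from $V_i$ and from $V_j$, with $i<j$, have the same coset. Choose $v\in V_i$, $w\in V_{i+1}$ and $w'\in V_{j+1}$. By (1) and Lemma 4.1(b), both $|w|-|v|$ and $|w'|-|w|$ are at least $\Delta-O(\delta)$. Points of the coset near $v$ and $w'$ then contradict Lemma 6.3 at $w$.

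(c) We may assume $1\le i\le j\le k$. Let $v=u_0,\dots,u_\ell=w$ be a geodesic of $\Gamma$. Points of $V_i,\dots,V_j$ have heights in $[\rho(u_0)-18\delta,\rho(u_\ell)+22\delta]$. By Lemma 6.3, each of these heights is within $22\delta$ of some $\rho(u_s)$. So there are at most $\beta(\ell+1)(44\delta+1)$ such points. ∎

Modify the graph $K$ of Section 5.1. Its white vertices are now the nonempty subsets of diameter at most $\Delta$, together with the peripheral cosets. Join a coset to each black set contained in its $56\delta$-neighbourhood. Route each long step through its coset. This rule is equivariant, symmetric, and depends only on the two slices. There are still finitely many orbits of edges, all with finite stabilisers.

Take $N$ divisible also by the indices $[P:P_0]$, and put

$$\Omega_{gP}=(gP/P_0)\times\{1,\dots,N/[P:P_0]\}.$$

Edge stabilisers act freely on this set, because $P_0$ is torsion-free. So $\tilde K,H,Q,E,\pi,\kappa$ are defined as before, and (4) holds. The set $Q$ is finite. A vertex of $\tilde K$ over $gP$ has stabiliser $gP_0g^{-1}$, and all other vertices have trivial stabiliser.

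A letter $e\in E$ is determined by $\pi(e)$ and the $G$-orbits of its two edges. Fix a pair of edge orbits that occurs, and translate the passage so that it starts at a vertex with $p=1$. Its second edge can then vary only by the stabiliser of the white vertex. So either there is one such letter, or the white vertex lies over a coset $gP$ and the values of these letters form a set $gP_0g'$.

Thus $E$ is a finite disjoint union of points and copies of the groups $P_0$, and is a definable alphabet. The involution and the $H$-action are definable by (4) and Lemma 6.2(a).

Define a transducer $\xi:E^*\to\Sigma^*$ as follows. Replace each isolated letter by a fixed $S$-word for its value. Replace a letter with value $gzg'$, where $z\in P_0$, by a fixed $S$-word for $g$, then the letter $z$ if $z\ne1$, then a fixed $S$-word for $g'$.

By Lemma 6.4, $\xi$ sends canonical words to tidy uniform quasigeodesics of $\Gamma$. Lemma 6.2(b,c) therefore gives a transducer computing a value-preserving partial function $\nu:E^*\to\mathrm{SL}$, defined on all canonical words.

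### 6.4 The reduction

Proceed as in Section 5.3, over the alphabet $E\sqcup\Sigma$, with $H$ acting trivially on $\Sigma$. The only change concerns the middle words $c_i$, which can no longer be guessed outright.

Guess their lengths, with total $O(n)$, and write them as products of variables constrained to be single letters. For each such variable, guess the piece of $E$ containing it and whether its parameter $z$ is trivial. This determines the sources $a_i$. Introduce a $\Sigma$-valued variable for each nontrivial parameter, linked to its letter by a letter constraint. Represent fixed generators by constrained variables too. The left side of (5) is then a word of length $m=O(|c_1c_2c_3|)$ in single-letter variables over $\Sigma$.

By (O1) and the local-to-global property of geodesics [BH, III.H.1.13–1.14], there is a constant $k$ such that every nonempty $\Sigma$-word of value $1$ has a nongeodesic factor of length at most $k$. So (5) holds exactly when its left side can be reduced to the empty word by at most $m$ replacements, each replacing a factor of length at most $k$ by a shorter word of equal value.

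Guess the positions and lengths of these replacements. Each introduces fewer than $k$ variables and one letter constraint, which comes from a fixed finite list by Lemma 6.2(a). In total we have guessed $O(n\log n)$ bits and obtained a twisted system of size $O(n)$.

The soundness and completeness arguments of Section 5.3 are unchanged. Proposition 6.1, followed by the substitution defining $T$, shows that $\mathrm{Sol}_T(\Phi)$ is efficiently EDT0L. Lemma 2.2(b) decides emptiness and finiteness. ∎
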